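# MÜNTZ SPACES IN SEVERAL VARIABLES AND A CONJECTURE OF KOREVAAR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korevaar's conjecture on the denseness of monomials in two variables is proved. For random exponents in any number of variables the exact analogue of Müntz's condition is found, together with a bounded Remez type inequality in the non-dense case.

## 1. INTRODUCTION

For $\Lambda\subset\mathbb N^d$, where $\mathbb N:=\{1,2,\dots\}$, let $M(\Lambda)$ be the real linear span of the monomials $x^\lambda=x_1^{\lambda_1}\cdots x_d^{\lambda_d}$, $\lambda\in\Lambda$. We write $C[A]$ for the real continuous functions on a compact set $A$, and $\|p\|_A:=\sup_A|p|$. The space $C_0$ consists of the continuous functions on $[0,1]^d$ that vanish wherever a coordinate vanishes. In one variable, denseness is governed by the theorem of Müntz [13].

**Theorem.** *Let $d=1$. Then $M(\Lambda)$ is dense in $C_0$ if and only if $\sum_{\lambda\in\Lambda}1/\lambda=\infty$.*

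Borwein and Erdélyi [5, 6] showed that the same condition decides denseness on every compact set of positive measure. They also showed that in the convergent case products of a fixed number of Müntz polynomials are not dense. Both results come from their bounded Remez type inequality.

Much less is known in several variables; see [8, 12]. Let $\mathbb C_+$ be the right half-plane. Call $\Lambda$ a *uniqueness set* if no bounded holomorphic function $F\not\equiv0$ on $\mathbb C_+^d$ vanishes on $\Lambda$. Taking $F(z)=\int x^z\,d\mu(x)$ for an annihilating measure $\mu$, one sees that $M(\Lambda)$ is then dense in $C_0$. It is therefore also dense in $L^2$ of the cube and, after a dilation, in $C[A]$ for every compact $A\subset(0,\infty)^d$.

Uniqueness theorems for lattice sets of positive density go back to Korevaar and Hellerstein [11]. Ronkin [15] and Berndtsson [3] treated separated sets of real points. Korevaar conjectured that a condition of Müntz type suffices: if $\Lambda\subset\mathbb N^2$ lies in an angle $1/a\le\lambda_2/\lambda_1\le a$ and

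$$\sum_{\lambda\in\Lambda}\frac1{\lambda_1\lambda_2}=\infty,\tag{1.1}$$

then $M(\Lambda)$ is dense. This is Problem 7.19 in the collection of Hayman and Lingham [7], where no progress on it is reported.

In Section 3 we prove this conjecture. No weaker condition on the number of exponents in dyadic shells will do. We also show that the statement is false for separated sets of real exponents, so the arithmetic of the lattice has to enter the proof. The arithmetic tools are in Section 2.

Sections 4 and 5 deal with typical sets of exponents, for any $d\ge2$. Given numbers $\pi_j\in[0,1]$, form $\Lambda$ as follows:

> (1.2) each $\lambda\in\mathbb N^d$ with $2^j\le|\lambda|<2^{j+1}$ is put in $\Lambda$ with probability $\pi_j$, independently.

We show that almost surely, for all compact $A\subset(0,\infty)^d$ of positive measure, $M(\Lambda)$ is dense in $C[A]$ if and only if

$$\sum_j\pi_j^{2/(d+1)}=\infty .$$

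In the convergent case the Remez inequality and the product theorem of Borwein and Erdélyi extend to $d$ variables. Thus in a plane angle, the density $(\log|\lambda|)^{-\alpha}$ forces denseness exactly when $\alpha\le1$, while a random set in $\mathbb N^2$ of that density gives denseness exactly when $\alpha\le3/2$. The exponent $2/(d+1)$ is the one familiar from cap coverings of convex bodies [2]. We do not characterize all dense spaces $M(\Lambda)$, and we do not treat the analogue of (1.1) for $d\ge3$.

Below, $m(\cdot)$ is Lebesgue measure and $c,C$ are positive constants that may change from line to line.

## 2. LATTICE POINTS ON ANALYTIC CURVES

We use two standard facts throughout.

**Lemma 2.1.** *Let $E,E'$ be compact subsets of a domain $\Omega\subset\mathbb C^d$. If $v\le0$ is plurisubharmonic in $\Omega$ and $\max_{E'}v\ge-N$, then*

$$\int_E|v|\le CN,\qquad(\Delta v)(E)\le CN,\qquad\int_{\{x\in\mathbb R^d:\,x+iy\in E\}}|v(x+iy)|\,dx\le CN\quad(y\in\mathbb R^d),$$

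*where $C$ depends only on $\Omega,E,E'$.*

The first two bounds express the compactness of such families [9]. For $d=1$ the third follows from the Riesz decomposition. The general case follows on small polydiscs, one variable at a time.

Next, let $v\le0$ be subharmonic in $\{\zeta\in\mathbb C_+:|\zeta|<2r\}$. Suppose $v\le-M$ on the disc $|\zeta-r|\le\beta r$, where $0<\beta\le1/4$. Comparison with the Green function with pole $r$ gives

$$v(\zeta)\le-c_\beta M\,\frac{\operatorname{Re}\zeta}{r},\qquad|\zeta|\le r/2.\tag{2.1}$$

Our first theorem places the integer zeros of an analytic function on an algebraic curve. This idea is due to Bombieri and Pila [4]. The point here is that the degree is almost linear in the growth of the function. Let $\mathbb B_r$ be the ball $|z|\le r$ in $\mathbb C^2$.

**Theorem 2.2.** *Let $\Psi$ be an invertible affine map of $\mathbb C^2$ with real coefficients, and let $G$ be holomorphic with $|G|\le1$ on $\Psi(\mathbb B_5)$. Suppose*

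$$\sup_{\Psi(\mathbb B_1)}|G|\ge e^{-N},\qquad\sup_{\mathbb B_2}|\Psi|\le e^\kappa N,$$

*where $N\ge1$ and $\kappa$ exceeds an absolute constant. Then a nonzero real polynomial of degree at most $D:=\lceil\kappa^{23}N\rceil$ vanishes at every zero of $G$ in $\mathbb Z^2\cap\Psi(\mathbb B_1)$.*

*Proof.* Put $g:=G\circ\Psi$, $\|f\|_r:=\sup_{\mathbb B_r}|f|$, $T:=\lceil\kappa^2D\rceil$ and $\delta:=\kappa^{-5}$. Let $\mathcal P_n$ denote the complex polynomials of degree at most $n$.

Let $p\in\mathcal P_T$. Average $\log|gp|$ over the ball of radius $\delta$ about a maximum point of $|p|$ in $\mathbb B_{2-\delta}$. Since $\|p\|_{2-\delta}\ge e^{-\delta T}\|p\|_2$, Lemma 2.1 gives

$$\|gp\|_2\ge e^{-\delta T-CN\delta^{-4}}\|p\|_2\ge 2^{2-n}\|p\|_2,\qquad n:=\lceil C'D\kappa^{-3}\rceil,$$

for a suitable absolute constant $C'$.

Now let $p\in\mathcal P_{T-n}$, and let $w$ be the Taylor polynomial of degree $T$ of $f:=gp$. Cauchy's estimates for the homogeneous parts of $f$ give

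$$\|f-w\|_2\le2^{-T}\|f\|_4\le2^{-n}\|p\|_2\le\tfrac14\|f\|_2,\qquad\|f-w\|_1\le2^{-T}\|f\|_2.$$

Hence $p\mapsto w$ is injective, and its range $W\subset\mathcal P_T$ has codimension $q\le n(T+1)\le CD^2/\kappa$. Moreover,

$$|w|\le2^{1-T}\|w\|_2\quad\text{on }\{g=0\}\cap\mathbb B_1,\qquad w\in W.\tag{2.2}$$

There are more than $D^2/2$ polynomials $\binom{z_1}{i}\binom{z_2}{l}$ with $i+l\le D$. They take integer values on $\mathbb Z^2$. On $\Psi(\mathbb B_2)$ each is bounded by $e^{(2\kappa+4)D}$, so the sum of their moduli is at most $H:=\lceil e^{3\kappa D}\rceil$.

Their combinations $Q$ with coefficients in $\{0,\dots,H\}$ number more than $H^{D^2/2}$, and each satisfies $\|Q\circ\Psi\|_2\le H^2$. The ball of radius $H^2$ in the normed space $\mathcal P_T/W$ is covered by $(CH^2)^{2q}<H^{D^2/2}$ sets of diameter less than $1/2$. So a difference $Q\ne0$ of two combinations satisfies

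$$\|Q\circ\Psi-w\|_2<1/2$$

for some $w\in W$ with $\|w\|_2\le H^2+1$. By (2.2), $|Q|<1$ at the zeros of $G$ in $\Psi(\mathbb B_1)$. At lattice points $Q$ is an integer, so it vanishes at those zeros. □

The next lemma is the conic case of the method of [4], with the dependence on the degree made explicit.

**Lemma 2.3.** *Let $Q\ne0$ be a real polynomial of degree at most $D$, and let $\Pi$ be a parallelogram of area $V$. The zeros of $Q$ in $\mathbb Z^2\cap\Pi$ lie on at most $D$ lines, with at most*

$$C\left(D^2+D^{22/15}V^{4/15}+DV^{1/3}\right)$$

*exceptions.*

*Proof.* Factor $Q$ over $\mathbb C$. A factor of degree $e$ that is not proportional to a real polynomial has at most $e^2$ real zeros. Real linear factors give the lines. A convex lattice polygon of area at most $V$ has $O(V^{1/3})$ vertices [1], so an irreducible conic contributes $O(1+V^{1/3})$ points. There remain the real irreducible factors of degree $e\ge3$.

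Map $\Pi$ affinely onto the unit square. Where such a curve is a graph $y=f(x)$, consider $f'\pm1$, the derivatives $f',\dots,f^{(6)}$, and the Wronskians of the initial segments of

$$1,\ x,\ f,\ x^2,\ xf,\ f^2.\tag{2.3}$$

These are restrictions to the curve of rational functions of degree $O(e)$. The Wronskians do not vanish identically, because the curve lies on no conic.

By Bézout's theorem, after removing $O(e^2)$ points the curve in the square splits into $O(e^2)$ such graphs, with $x$ and $y$ possibly interchanged. On each graph $|f'|\le1$, the Wronskians have no zeros, and the listed derivatives have constant sign. Their total length is $O(e)$. Taking all factors together and subdividing, we obtain $O(D^2)$ graphs over intervals $J$ with $|J|\le1/D$.

Fix one graph. By induction on $i$, the monotonicity of the derivatives gives $|f^{(i)}(x)|\le C\operatorname{dist}(x,\partial J)^{1-i}$ for $1\le i\le5$. Take a subinterval of length $l$ at distance at least $l$ from $\partial J$, and rescale both coordinates by $1/l$. The rescaled function has bounded derivatives up to order five.

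Suppose six lattice points of the rescaled graph lie over an interval of length $\delta$. The determinant of the functions (2.3) at these points is nonzero, since the Wronskians have no zeros [14]. By divided differences it is $O(\delta^{15})$. It also equals $(Vl^2)^{-4}$ times an integer. Thus $\delta\ge c(Vl^2)^{-4/15}$, and the subinterval carries $O(1+(Vl^2)^{4/15})$ lattice points.

Cover $J$ by such subintervals, with lengths decreasing geometrically toward the ends, and stop when $Vl^2$ is a small constant. The lattice points over each of the two remaining end pieces are collinear, so there are at most two on each. Summing, the graph contains $O(1+(V/D^2)^{4/15})$ lattice points. □

## 3. KOREVAAR'S CONJECTURE

**Theorem 3.1.** *Let $F\not\equiv0$ be bounded and holomorphic in $\mathbb C_+^2$, and let $a\ge1$. Let $\Lambda$ be the set of zeros of $F$ in $\mathbb N^2$ with $1/a\le\lambda_2/\lambda_1\le a$. Then $\sum_{\lambda\in\Lambda}|\lambda|^{-2}<\infty$.*

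We cut the angle into thin boxes, in most of which $\log|F|$ is well approximated by a linear function. In such a box, Section 2 puts nearly all of $\Lambda$ on lines that are rich in zeros. Each such line forces zeros of $F$ on the rays it crosses, and these are controlled by the Blaschke condition in one variable.

Assume $|F|\le1$. Put $u:=\log|F|$, $e_\theta:=(1,\theta)$ and $\Theta_n:=[1/(na),na]$. Constants may depend on $F$ and $a$. For $j\ge0$ and $\theta\in\Theta_4$ let

$$\sigma_j(\theta):=\sup\{u(te_\theta+iy)/t:\ 0<t\le2^j,\ y\in\mathbb R^2,\ |y|\le2^j\},$$

and let $h_j$ be the largest convex minorant of $\sigma_j$ on $\Theta_4$. Since $F$ does not vanish identically on any set $\{e_\theta+iy:|y|\le1\}$, we have $-C\le h_j\le h_{j+1}\le0$. So the $h_j$ are uniformly Lipschitz on $\Theta_3$, and the measures $\mu_j:=h_j''+d\theta$ have bounded mass there.

**Lemma 3.2.** *We have $\sigma_j\le h_{j+L}+C2^{-L}$ for $L\ge1$.*

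*Proof.* Let $\theta_1\le\theta\le\theta_2$, and let $\alpha$ be the affine function that agrees with $\sigma_{j+L}$ at $\theta_1$ and $\theta_2$. For $t,|y|\le2^j$ consider

$$u(te_w+iy)-t\alpha(\operatorname{Re}w),\qquad\theta_1\le\operatorname{Re}w\le\theta_2.$$

This subharmonic function of $w$ is at most $Ct$. It is at most $0$ on the part of the boundary where $|\operatorname{Im}w|\le2^L-1$. The rest of the boundary has harmonic measure at most $C2^{-L}$ at $\theta$. So $\sigma_j(\theta)\le\alpha(\theta)+C2^{-L}$. Take the infimum over $\theta_1,\theta_2$. □

Let $k_0$ be a large integer. It is chosen last, and the constants in Lemmas 3.3–3.7 do not depend on it. For $k\ge k_0$ and $j\ge100k$ write

$$\varepsilon:=2^{-k},\qquad L:=20k,\qquad R:=2^j.$$

Let $nI$ denote the concentric $n$-fold dilate of an interval $I$. Consider the maximal dyadic intervals $I$ that meet $\Theta_1$ and satisfy

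$$9I\subset\Theta_2,\qquad\mu_j(9I)^2|I|\le\varepsilon.$$

They are disjoint and cover $\Theta_1$. To each corresponds a *box of level $k$*,

$$B:=\{te_\theta:\ R\le t<2R,\ \theta\in I\},$$

with parameters

$$\omega:=|I|,\qquad\eta:=(\varepsilon\omega)^{1/2},\qquad\gamma:=\eta/k^2.$$

Since $\mu_j(9I)\ge9\omega$, we have $\omega\le\varepsilon^{1/3}$, and so $19I\subset\Theta_2$. Maximality gives $2\omega\mu_j(19I)^2>\varepsilon$. Thus

$$c\varepsilon\le\omega\le\varepsilon^{1/3},\qquad c\varepsilon\le\eta\le C\omega.$$

Each box of level $k+1$ lies in a box of level $k$ whose interval has the same length or twice the length. The chord $\alpha$ of $h_j$ over $9I$ satisfies

$$h_j\le\alpha\le h_j+9\eta\quad\text{on }9I.\tag{3.1}$$

Call the box *good* if $h_{j+L}-h_{j-L}\le\gamma$ on $9I$, and *bad* otherwise.

**Lemma 3.3.** *The number of bad boxes of level $k$, over all $j$, is at most $Ck^6/\varepsilon$.*

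*Proof.* Put $w_i:=h_{i+L}-h_i\ge0$. Let $\chi\ge0$ be smooth, supported in $\Theta_3$, and equal to $1$ on $\Theta_2$. Integration by parts gives

$$\int\chi w_i\,(h_i''+h_{i+L}'')\le\int\chi\,(h_i'^2-h_{i+L}'^2)+C\int w_i,$$

$$\int\chi w_i'^2\le\int\chi w_i\,(h_i''+h_{i+L}'')+C\int w_i.$$

The sums over $i$ telescope, so

$$\sum_i\int_{\Theta_2}\left(w_i\,d\mu_i+w_i\,d\mu_{i+L}+w_i'^2\,d\theta\right)\le CL.\tag{3.2}$$

For a bad box, one of the functions $w=w_j$, $w=w_{j-L}$ exceeds $\gamma/2$ somewhere in $9I$. If $w\ge\gamma/4$ throughout $19I$, then $\int_{19I}w\,d\mu_j\ge c\varepsilon/k^2$. Otherwise $\int_{19I}w'^2\ge c\gamma^2/\omega=c\varepsilon/k^4$. For fixed $j$ the intervals have $O(k)$ different lengths, so the intervals $19I$ overlap at most $Ck$ times. Now apply (3.2). □

**Lemma 3.4.** *Let $B$ be good and $\theta\in9I$.*

(a) *If $0<t\le R/\varepsilon$ and $|y|\le R/\varepsilon$, then $u(te_\theta+iy)\le(h_j(\theta)+2\gamma)t$.*

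(b) *If $\varepsilon^6R\le r\le4R$ and $0<\beta\le1/4$, there are $\zeta$ and $y$ with $|\zeta-r|\le\beta r$, $|y|\le\varepsilon^{20}R$, and*

$$u(\zeta e_\theta+iy)\ge h_j(\theta)\operatorname{Re}\zeta-C_\beta\gamma r.$$

*Proof.* Lemma 3.2 gives $\sigma_{j+k}\le h_{j+L}+C\varepsilon^{19}\le h_j+2\gamma$, which is (a).

Since $\sigma_{j-L}(\theta)\ge h_j(\theta)-\gamma$, there are $t_0$ and $y$ with $t_0,|y|\le\varepsilon^{20}R$ such that

$$v(\zeta):=u(\zeta e_\theta+iy)-(h_j(\theta)+2\gamma)\operatorname{Re}\zeta$$

satisfies $v(t_0)\ge-4\gamma t_0$. By (a), $v\le0$ in the half-disc of radius $2r$. Now (b) follows from (2.1). □

For a good box let $\theta_0$ be the centre of $I$, and introduce the coordinates

$$X:=x_1/R,\qquad Y:=(x_2-\theta_0x_1)/(\omega R).$$

Then $B$ lies in $\{1\le X\le2,\ |Y|\le X/2\}$, well inside the triangle $\Delta:=\{0<X\le4,\ |Y|\le9X/2\}$. Write $\alpha(\theta)+2\gamma=\alpha_1+\alpha_2\theta$, and put $G(z):=F(z)e^{-\alpha_1z_1-\alpha_2z_2}$. By (3.1) and Lemma 3.4(a),

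$$|G(z)|\le1\qquad\text{if }\operatorname{Re}z\in\Delta,\ |\operatorname{Im}z|\le R/\varepsilon.\tag{3.3}$$

A *lattice line* is a line $\ell$ through two points of $\mathbb Z^2$. Let $H_\ell$ be the length of its primitive direction vector. Let $s_\ell$ be the modulus of its intercept on the $x_2$-axis, with $s_\ell:=\infty$ for vertical lines. Call $\ell$ *heavy* for $B$ if

$$\#(\Lambda\cap\ell\cap B)\ge C_1\eta R\qquad\text{and}\qquad s_\ell\ge\varepsilon^5R.$$

Here $C_1$ is an absolute constant, fixed in Lemma 3.7. The first condition alone implies $H_\ell\le C/\varepsilon$.

**Lemma 3.5.** *In a good box, all but $Ck^{46}\varepsilon^{16/15}R^2$ points of $\Lambda\cap B$ lie on heavy lines.*

*Proof.* In the coordinates $(X,Y)$, cover $B$ by a bounded number of complex balls of radius $1/20$ with centres in $B$. By (3.3), $|G|\le1$ on their fivefold dilates. By Lemma 3.4(b) with $\beta=1/100$, and by (3.1), each ball contains a point where $\log|G|\ge-C\eta R$.

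Apply Theorem 2.2 to each ball with $N=C\eta R$ and $\kappa=2k$. It follows that $\Lambda\cap B$ lies on a curve of degree $D\le Ck^{23}\eta R$. Now apply Lemma 2.3 with $V=2\omega R^2$. We have

$$\eta^2\le\varepsilon^{4/3},\qquad\eta^{22/15}\omega^{4/15}=\varepsilon^{11/15}\omega\le\varepsilon^{16/15},\qquad R\ge\varepsilon^{-100},$$

so the number of exceptional points is within the stated bound. So is the number of points, at most $C_1D\eta R$, on those of the $D$ lines that carry fewer than $C_1\eta R$ points.

Each remaining line that is not heavy has $H_\ell\le C/\varepsilon$ and $s_\ell<\varepsilon^5R$. Its points satisfy $|x_2-px_1|<\varepsilon^5R$ for one of $O(\varepsilon^{-2})$ slopes $p$. There are $O(\varepsilon^3R^2)$ such lattice points in $B$. □

Put $\delta_\ell:=c_1H_\ell^{-4}$, where $c_1$ is a small constant fixed in Lemma 3.7. Call a point of $\ell$ *isolated* if its distance from every other lattice line $\ell'$ is at least $9a\delta_{\ell'}$.

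For a lattice line not through the origin, let $S_\ell$ be the set of isolated points $te_\theta\in\ell$, with $t\ge1$ and $\theta\in\Theta_2$, that have the following property:

> (3.4) for some $0<\rho\le t/10$, the function $\zeta\mapsto F(\zeta e_\theta)$ has at least $\max(1,\rho\delta_\ell^{-2})$ zeros in $|\zeta-t|\le\rho$.

Zeros are counted with multiplicity. We parametrize $\ell$ by $\theta$.

**Lemma 3.6.** *We have $\displaystyle\sum_\ell\int_{S_\ell}\frac{d\theta}t<\infty$.*

*Proof.* Choose $t_*>0$ with $F(t_*,\cdot)\not\equiv0$. Let $Z(\theta)$ be the sum of $1/|\zeta|$ over the zeros of $F(\zeta e_\theta)$ with $|\zeta|\ge1/2$ and $|\arg\zeta|\le\pi/4$. Blaschke's inequality gives $Z(\theta)\le C|u(t_*e_\theta)|$, so $Z$ is integrable on $\Theta_2$. It suffices to show, for fixed $\theta$, that the sum of $1/t$ over the points $te_\theta\in\bigcup S_\ell$ is at most $CZ(\theta)$.

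Two such points, on $\ell$ and $\ell'$, satisfy $|t-t'|\ge3\max(\delta_\ell,\delta_{\ell'})$. So the discs (3.4) with $\rho\le\delta_\ell$ are disjoint. Each contains a zero, so these points contribute at most $CZ(\theta)$.

Next take any finite collection of points with $\rho>\delta_\ell$ and $\delta\le\delta_\ell<2\delta$. By Vitali's lemma, choose disjoint discs (3.4) whose triples cover these points. If a chosen disc has radius $\rho$ and contains $n$ zeros, its triple contains at most $C\rho/\delta\le C\delta n$ of the points. So these points contribute at most $C\delta Z(\theta)$. Sum over dyadic $\delta\le1$. □

**Lemma 3.7.** *Let $\ell$ be heavy for a good box $B$, and put $q:=1+\omega R/s_\ell$. The set of $\theta\in9I$ for which $S_\ell$ contains a point $te_\theta$ with $R/(3q)\le t\le2R/q$ has measure at least $\omega/2$.*

*Proof.* Along $\ell$, the quantity $1/t$ is an affine function of $\theta$ with slope $\pm1/s_\ell$. Let $J$ be the translate of $I$ by $2\omega$ in a direction in which $1/t$ does not decrease. Put $r:=R/q$, so that $r\ge\varepsilon^5R$. For $\theta\in J$ the point $te_\theta\in\ell$ satisfies $r/3\le t\le2r$. Put

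$$g_\theta(\zeta):=F(\zeta e_\theta)\,e^{-(h_j(\theta)+2\gamma)\zeta}.$$

By Lemma 3.4(a), $|g_\theta|\le1$ in the half-disc of radius $4r$.

*Step 1: $g_\theta(t)$ is small.* Identify the chord $\ell\cap\Delta$ affinely with $(-1,1)$, and restrict $G$ to the corresponding complex unit disc. There $|G|\le1$, by (3.3). The zeros $s_i$ that come from $\Lambda\cap\ell\cap B$ satisfy $1-s_i^2\ge c$. The point $s$ corresponding to $te_\theta$, $\theta\in J$, satisfies $1-s^2\ge ct/R$. Here $c$ is absolute. Since

$$\log\left|\frac{s-s_i}{1-ss_i}\right|\le-\tfrac18(1-s^2)(1-s_i^2),$$

we get $\log|G(te_\theta)|\le-cC_1\eta t$. Fix $C_1$ so that $cC_1\ge10$. Then (3.1) gives

$$\log|g_\theta(t)|\le-\eta t,\qquad\theta\in J.\tag{3.5}$$

*Step 2: most $g_\theta$ are not small everywhere.* Divide $J$ into intervals with lengths between $\gamma/2$ and $\gamma$. Let $\theta_1$ be the centre of one of them. The point given by Lemma 3.4(b) for $\theta_1$, with $\beta=1/8$, can be written as $\zeta_0e_{w_0}$, where $|\zeta_0-r|\le r/4$ and $|w_0-\theta_1|\le\gamma$.

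The subharmonic function

$$w\mapsto u(\zeta_0e_w)-h_j(\theta_1)\operatorname{Re}\zeta_0$$

is at least $-C\gamma r$ at $w_0$. It is at most $C\gamma r$ on $|w-\theta_1|<2\gamma$, by Lemma 3.4(a) and the Lipschitz bound on $h_j$. By Lemma 2.1 and Chebyshev's inequality, it is at least $-C\gamma r$ on three quarters of the small interval. So, for $\theta$ in three quarters of $J$,

$$\max_{|\zeta-r|\le r/4}\log|g_\theta(\zeta)|\ge-C\gamma r.\tag{3.6}$$

*Step 3: these $\theta$ satisfy (3.4).* Let $n(\rho)$ count the zeros of $g_\theta$ in $|\zeta-t|\le\rho$. By (3.6) and Lemma 2.1, $n(t/10)\le C\gamma r$, and the mean of $\log|g_\theta|$ on $|\zeta-t|=t/10$ is at least $-C\gamma r$. Jensen's formula and (3.5) give

$$\int_0^{t/10}n(\rho)\frac{d\rho}\rho\ge\frac{\eta r}3-C\gamma r.$$

If (3.4) failed, we would have $n(\rho)\le\min(\rho\delta_\ell^{-2},C\gamma r)$. Since $\delta_\ell\ge c\varepsilon^4$ and $\gamma\ge\varepsilon^2$, the integral would then be at most $Ck\gamma r=C\eta r/k$. This is impossible when $k_0$ is large.

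*Step 4: most points are isolated.* The lattice lines with primitive direction $b'$ are the lines $\det(x,b')\in\mathbb Z$. Those parallel to $\ell$ are at distance at least $1/H_\ell$ from it and cause no trouble. For every other direction $b'$, the points of $\ell$ that are too close to one of these lines form a set of period $H_\ell$ and density at most $Cc_1|b'|^{-3}$. The sum over $b'$ is at most $Cc_1$.

The segment of $\ell$ over $J$ has length at least $c\omega r\ge H_\ell$. Along it, the derivative of $\theta$ with respect to arc length varies by a factor at most $36$. So for small $c_1$ the points that are not isolated occupy at most a quarter of $J$. □

*Proof of Theorem 3.1.* Let $\lambda\in\Lambda$ with $2^j\le\lambda_1<2^{j+1}$ and $j\ge100k_0$. It lies in one box $B_k(\lambda)$ of each level $k_0\le k\le j/100$. By Lemma 3.3, $B_{k_0}(\lambda)$ is bad for only finitely many $\lambda$, and we discard these. Let $k(\lambda)$ be the largest $k\le j/100$ such that $B_{k_0}(\lambda),\dots,B_k(\lambda)$ are all good.

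A box of level $k$ that occurs as $B_{k(\lambda)}(\lambda)$ either contains a bad box of level $k+1$, or has $100k\le j<100(k+1)$. There are at most $Ck^62^k$ such boxes. By Lemma 3.5, the points $\lambda$ that lie on no heavy line of $B_{k(\lambda)}(\lambda)$ contribute to $\sum|\lambda|^{-2}$ at most

$$C\sum_kk^{52}2^{-k/15}<\infty.$$

Assign every other $\lambda$ to a line $\ell\ni\lambda$ that is heavy for $B_{k(\lambda)}(\lambda)$. Fix $\ell$. For a box $B$ write $n(B):=\#(\Lambda\cap\ell\cap B)$ and $q:=1+\omega R/s_\ell$. Call $B$ *crowded* if

$$n(B)\ge C_2\,\omega Rq^{1/2}.$$

If $C_2$ is large, $\ell$ is heavy for every crowded box. Indeed, $\eta\le C\omega$ gives the first condition. Also $n(B)\le CR$ gives $q\le\omega^{-2}$, whence $s_\ell\ge\omega^3R\ge\varepsilon^5R$.

Let $B^*(\lambda)$ be the first crowded box among $B_{k_0}(\lambda),\dots,B_{k(\lambda)}(\lambda)$, or the last of these boxes if none is crowded. Then $B^*(\lambda)$ is good, $\ell$ is heavy for it, and

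$$n(B^*(\lambda))\le C\omega Rq^{1/2}.\tag{3.7}$$

To check (3.7), note that there are three cases. The box may not be crowded. Its predecessor may not be crowded, and the predecessor is at most twice as wide. Finally, its level may be $k_0$, in which case $\omega\ge c2^{-k_0}$ and $n(B^*(\lambda))\le CR$.

Fix $j$ as well. Among the dyadic intervals of the boxes $B^*(\lambda)$ keep the maximal ones, which are disjoint. From these choose $I_1,I_2,\dots$ with the $9I_i$ disjoint, such that each of the others lies in some $27I_i$ and is no longer than that $I_i$. Since $q$ increases with $\omega$, (3.7) and Lemma 3.7 show that the points assigned to $\ell$ with this value of $j$ contribute at most

$$C\sum_i\frac{|I_i|\,q_i^{1/2}}R\le C\int_{S_\ell\cap\{t\le2R\}}\Big(\frac tR\Big)^{1/2}\frac{d\theta}t.$$

Summing over $R=2^j$ gives at most $C\int_{S_\ell}d\theta/t$. The sum over $\ell$ is finite by Lemma 3.6. □

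Korevaar's conjecture follows at once.

**Corollary 3.8.** *If $\Lambda\subset\mathbb N^2$ lies in an angle $1/a\le\lambda_2/\lambda_1\le a$ and satisfies (1.1), then $M(\Lambda)$ is dense in $C_0$, in $L^2([0,1]^2)$, and in $C[A]$ for every compact $A\subset(0,\infty)^2$.*

The condition is sharp. Suppose $\sum N_j4^{-j}<\infty$. Choose $E\subset\mathbb N$ with $\lceil N_j2^{-j}\rceil$ elements in $[2^j,2^{j+1})$ for all large $j$. Then $\{\lambda:\lambda_1\in E,\ \lambda_1\le\lambda_2\le2\lambda_1\}$ has at least $N_j$ points with $2^j\le\lambda_1<2^{j+1}$. Since $\sum_{n\in E}1/n<\infty$, Müntz's Theorem in the variable $x_1$ shows that its span is not dense.

**Example 3.9.** Theorem 3.1 fails for separated sets of real points. Let $R_j:=4^j$, $s_j:=1+\sum_{l\le j}l^{-2}$, $b_j:=\sum_{l\le j}l^{-2}R_l$ and $n_j:=\lfloor\tau R_j/j\rfloor$, with $\tau>0$ small. Put

$$F(z):=\sum_{j\ge1}\frac{e^{-b_j}}{2\pi}\int_0^{2\pi}e^{s_j(z_1\cos\phi+z_2\sin\phi)}\cos n_j\phi\,d\phi.$$

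Then $e^{-3(z_1+z_2)}F$ is bounded in $\mathbb C_+^2$. At a real point with polar coordinates $(r,\vartheta)$, the $j$th term is $e^{-b_j}I_{n_j}(s_jr)\cos n_j\vartheta$, where $I_n$ is the modified Bessel function. We have $I_n(x)\le e^x$, and a single term of the power series gives $I_n(x)\ge cx^{-1}e^{x-Cn^2/x}$ for $n\le x/2$ and $x\ge2$.

For $2R_j\le r\le3R_j$, the number $s_jr-b_j$ exceeds $s_ir-b_i$ by at least $R_j/j^2$ if $i<j$, and by at least $R_i/(4i^2)$ if $i>j$. So for large $j$, $F$ alternates in sign at the angles $\pi l/n_j$. Take a zero from every other intervening arc in $\pi/6\le\vartheta\le\pi/3$, on each circle of integer radius. This gives at least $cR_j^2/j$ zeros for each large $j$, at mutual distances at least $1$. For these zeros $\sum|\lambda|^{-2}=\infty$.

## 4. BOUNDED REMEZ TYPE INEQUALITY FOR $M(\Lambda)$

From now on $d\ge2$ and $\Lambda$ is the random set (1.2). For $\varrho\in[0,1]^d$ write $[0,\varrho]:=\prod[0,\varrho_i]$ and $[\varrho,1]:=\prod[\varrho_i,1]$.

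**Theorem 4.1.** *Suppose $\sum\pi_j^{2/(d+1)}<\infty$. Almost surely, for each $s>0$ there is a constant $c=c(\Lambda,s)$ such that*

$$\|p\|_{[0,\varrho]}\le c\|p\|_A$$

*for all $p\in M(\Lambda)$, all $\varrho$, and all $A\subset[\varrho,1]$ with $m(A)\ge s$.*

It suffices to treat a fixed $s\le1$. We use the maximal term method of Wiman and Valiron, with a weight adapted to a ball.

Let $\beta>0$ be small in terms of $s$ and $d$, and then let $K$ be large in terms of $s$, $d$ and $\beta$. Put

$$\eta(r):=\sum_{j\ge j_0}\frac{\pi_j^{2/(d+1)}+j^{-2}}{\cosh\left(\frac12\log(r/2^j)\right)},$$

with $j_0$ so large that $\int_0^\infty\eta(r)\,dr/r\le\beta K^{-2}$. Then $\eta\le K^{-2}$ and $|r\eta'|\le\eta/2$. For large $r$ we have $\eta(r)\ge c(\log r)^{-2}$, and $\pi_j\le C\eta(r)^{(d+1)/2}$ whenever $r/4\le2^j\le4r$.

Given $\xi\ne0$, split vectors as $e=e_r+e_t$, parallel and orthogonal to $\xi$, and define

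$$L_\xi e:=\eta(|\xi|)e_r+\eta(|\xi|)^{1/2}e_t.$$

For $\lambda\in\mathbb N^d$ write $R:=|\lambda|$, $N:=\eta(R)R$ and $\gamma_\mu:=L_\lambda(\mu-\lambda)$. Splitting relative to $\lambda$, put

$$\|e\|_\lambda:=\max\left(\frac{2|e_r|}R,\ \frac{|e_t|}{K\eta(R)^{1/2}R}\right),\qquad\mathcal R:=\{\mu:\|\mu-\lambda\|_\lambda\le1\}.$$

Then $|\gamma_\mu|\le2KN\|\mu-\lambda\|_\lambda$, and $R/2\le|\mu|\le2R$ on $\mathcal R$. Randomness enters only through the next lemma.

**Lemma 4.2.** *There is a constant $C_0=C_0(d)\ge2$ such that, almost surely, the following holds for all but finitely many $\lambda\in\mathbb N^d$. Some complex measure $\nu$ on $\{y\in\mathbb R^d:|y|\le C_0/2\}$ satisfies $\|\nu\|\le e^N$, $\int d\nu=1$, and*

$$\int e^{i\gamma_\mu\cdot y}\,d\nu(y)=0,\qquad\mu\in\Lambda\cap\mathcal R,\ \mu\ne\lambda.$$

*Proof.* Use dyadic cubes in an orthonormal frame containing $\lambda/R$. A unit cube contains $\gamma_\mu$ for at most $C\eta(R)^{-(d+1)/2}$ lattice points $\mu$. So the number $X$ of points $\gamma_\mu$, $\mu\in\Lambda\cap\mathcal R$, in a unit cube satisfies $\mathbb Ee^X\le C$. Disjoint cubes are independent.

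Starting with the unit cubes, let each dyadic cube keep up to $n_0$ of its points and pass any excess to its parent. Let $\epsilon_i$ be the supremum of $\mathbb Ee^{X_i}-1$, where $X_i$ is the number of points passed on by a cube of side $2^i$. Since $e^{(S-n_0)^+}-1\le e^{-n_0}(e^S-1)$ for $S\ge0$,

$$\epsilon_0\le Ce^{-n_0},\qquad\epsilon_{i+1}\le e^{-n_0}\big((1+\epsilon_i)^{2^d}-1\big).$$

For large $n_0=n_0(d)$ this gives $\epsilon_i\le2^{-4di}$. All the points have $|\gamma_\mu|\le2R$. So, except with probability $O(R^{-4d})$, none is passed beyond the cubes of side $2^{\lceil\log_2R\rceil}$. By the Borel–Cantelli lemma we may assume this for all large $\lambda$. The points then split into classes, at most $2^dn_0$ for each $i\le\lceil\log_2R\rceil$, with the classes of index $i$ being $2^i$-separated.

From a class of index $i$ delete the point, if any, with $|\gamma|<2^{i-1}$, and adjoin $0$. As in Ingham's method [10], take a smooth probability density $\psi$ on a ball of radius $C2^{-i}$ about the origin such that $\sum_{\gamma'\ne\gamma}|\hat\psi(\gamma-\gamma')|\le1/2$ on this set. Inverting the matrix $(\hat\psi(\gamma-\gamma'))$ on $\ell^1$ gives a measure on the ball, of norm at most $2$, whose transform is $1$ at $0$ and $0$ at the other points of the set.

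For a deleted point $\gamma\ne0$ we have $\eta(R)\le|\gamma|\le2R$. Take $y:=\gamma/(R|\gamma|)$ and the measure

$$(\delta_y-e^{i\gamma\cdot y}\delta_0)/(1-e^{i\gamma\cdot y}),$$

which has norm at most $R^2$. Let $\nu$ be the convolution of all these measures. Its support lies in a ball whose radius depends only on $d$, and its norm is at most $R^{C\log R}\le e^N$. □

*Proof of Theorem 4.1.* Let $\Phi(\xi):=\phi(|\xi|)$, where

$$\phi(0)=0,\qquad\phi'(r)=\beta+K^2\int_0^r\eta(t)\frac{dt}t.$$

For $v\in\mathbb R^d$ with $|v|\le1$ put $V_v(\xi):=\nabla\Phi(\xi)+L_\xi v$, so that $|V_v|\le3\beta$.

At a point with $|\xi|=r$, the Hessian form of $\Phi$ is at least $(K^2\eta|e_r|^2+\beta|e_t|^2)/r$. The quadratic form of the derivative of $\xi\mapsto L_\xi v$ is bounded in modulus by

$$\frac Cr\left(\eta|e_r|^2+\eta^{1/2}|e_r||e_t|+\eta^{1/2}|e_t|^2\right)\le\frac Cr\left(K\eta|e_r|^2+\frac{|e_t|^2}K\right).$$

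So for large $K$,

$$(V_v(\lambda)-V_v(\lambda'))\cdot(\lambda-\lambda')>0,\qquad\lambda\ne\lambda'\in\mathbb N^d.\tag{4.1}$$

Remove from $A$ the points with $x_i<\varrho_i+s/(2d)$ for some $i$, and pass to the variables $t_i=\log x_i$. We obtain a set $A'$ with $m(A')\ge s/2$ in the cube $Q:=[-\log(2d/s),0]^d$. For small $\beta$, its points satisfy $t_i\ge\log\varrho_i+3\beta$.

Write $p=\sum a_\mu e^{\mu\cdot t}\not\equiv0$. For $w\in Q$ let

$$\mathcal M(w):=\max_\mu|a_\mu|e^{\Phi(\mu)+\mu\cdot w},$$

and let $\lambda(w)$ be the first maximizing index in a fixed ordering. Then $(\lambda(w)-\lambda(w'))\cdot(w-w')\ge0$. By (4.1), the map $w\mapsto w+V_v(\lambda(w))$ is injective. It is a piecewise translation, so it preserves measure.

The image of this map lies within $3\beta$ of $Q$. For small $\beta$ it therefore covers a part of $A'$ of measure at least $s/4$. By Fubini's theorem there is a $w$ such that, with $\lambda:=\lambda(w)$,

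$$E:=\{v:|v|\le1,\ w+V_v(\lambda)\in A'\}\quad\text{has}\quad m(E)\ge c_s>0.$$

In particular $w_i\ge\log\varrho_i$ for each $i$. Hence $|a_\mu|\varrho^\mu\le\mathcal M(w)e^{-\beta|\mu|}$, and $\|p\|_{[0,\varrho]}\le C_\beta\mathcal M(w)$. It remains to show that $\|p\|_A\ge c\mathcal M(w)$.

Put $D(\mu):=\Phi(\mu)-\Phi(\lambda)-\nabla\Phi(\lambda)\cdot(\mu-\lambda)$. By the choice of $\lambda$, at the point $t=w+V_v(\lambda)$ we have

$$|p|\ge\mathcal M(w)e^{D(0)-N}|f(v)|,\tag{4.2}$$

where

$$f(v)=\sum_\mu b_\mu e^{\gamma_\mu\cdot v},\qquad b_\lambda=1,\qquad|b_\mu|\le e^{-D(\mu)}.$$

For $\mu\in\mathcal R$,

$$D(\mu)\ge cK^2\eta(R)\frac{(|\mu|-R)^2}R+\beta\Big(|\mu|-\frac{\mu\cdot\lambda}R\Big).$$

On the boundary of $\mathcal R$ this is at least $c\beta K^2N$. By convexity,

$$D(\mu)\ge c\beta K^2N\|\mu-\lambda\|_\lambda,\qquad\mu\notin\mathcal R.\tag{4.3}$$

In particular $D(0)\ge c\beta K^2N$.

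Let $v$ be complex with $|\operatorname{Re}v|\le C_0$. For large $K$, (4.3) bounds each term of $f$ with $\mu\notin\mathcal R$ by $e^{-KN\|\mu-\lambda\|_\lambda}$. If $R$ is large, these terms total at most $e^{-(K-2)N}$, and $|f|\le e^{CKN}$.

Integrating $f(iy)$ against the measure of Lemma 4.2 now gives $\max_{|y|\le C_0/2}|f(iy)|\ge e^{-N}/2$. By Lemma 2.1,

$$\sup_E|f|\ge e^{-C_sKN},$$

with $C_s$ independent of $K$. Take $K$ so large that $c\beta K^2\ge C_sK+1$. Then (4.2) gives $\|p\|_A\ge\mathcal M(w)$.

Finitely many $\lambda$ remain. For each of them, (4.3) bounds $f$ on $|\operatorname{Re}v|\le C_0$, uniformly in $p$. Also $f(iy)$ is periodic with mean $1$, so $|f|\ge1$ somewhere on a fixed compact set. Lemma 2.1 gives $\sup_E|f|\ge c(\lambda,s)>0$, and (4.2) finishes the proof. □

## 5. MÜNTZ'S THEOREM ON COMPACT SETS OF POSITIVE MEASURE

The following count of real zeros is in the spirit of [3, 15].

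**Lemma 5.1.** *Let $G$ be holomorphic with $|G|\le1$ on $\{|z_i|<4\}$, and suppose $\max_{|z_i|\le1}|G|\ge e^{-N}$. For $0<\delta<1/2$, the zeros of $G$ in $[-1,1]^d$ meet at most $CN\delta^{1-d}$ cubes of a grid of mesh $\delta$.*

*Proof.* Let $v:=\log|G|$. By Lelong's inequality, $\Delta v$ has mass at least $c\delta^{2d-2}$ in the ball of radius $\delta$ about any zero. Balls about zeros from distinct cubes have bounded overlap, and they lie in $W:=\{|\operatorname{Re}z_i|\le2,\ |\operatorname{Im}z_i|\le\delta\}$. So it suffices to show that $(\Delta v)(W)\le CN\delta^{d-1}$.

Put $z':=(z_2,\dots,z_d)$ and $v_1(z'):=\max_{|z_1|\le1}v$. By Lemma 2.1, the number of zeros of $G(\cdot,z')$ in $|z_1|\le3$ is at most $C|v_1(z')|$. By the same lemma, the integral of $|v_1|$ over the projection of $W$ is at most $CN\delta^{d-1}$. This bounds $(\Delta_{z_1}v)(W)$, and the other variables are treated alike. □

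**Theorem 5.2.** *If $\sum\pi_j^{2/(d+1)}=\infty$, then $\Lambda$ is almost surely a uniqueness set.*

*Proof.* Let $F$ vanish on $\Lambda$, with $|F|\le1$, and put $u:=\log|F|$. Each $z\in\mathbb C_+^d$ is uniquely of the form $\zeta e_\theta+i(0,y)$, where $e_\theta:=(1,\theta)$, $\theta\in(0,\infty)^{d-1}$ and $y\in\mathbb R^{d-1}$.

Let $0\le\chi\le1$ be smooth, not identically zero, and supported in $\Theta:=[1,2]^{d-1}$. Put $\psi(te_\theta):=t\chi(\theta)$. Let $\mathcal H(R,Y,s)$ be the assertion

$$u(z)\le-s\psi(\operatorname{Re}z)\qquad\text{whenever }|\zeta|\le R,\ |y|\le Y.$$

It is always true for $s=0$.

Fix $S\in\mathbb N$, and put $\eta_j:=\tau\pi_j^{2/(d+1)}$, with $\tau=\tau(S,d)$ small. Discard the $j$ with $\pi_j^{2/(d+1)}<j^{-2}$; the series still diverges. We claim that almost surely, for all large remaining $j$, all $F$, and all $0\le s\le S$,

$$\mathcal H(CR,\,C\eta^{1/2}R,\,s)\ \Longrightarrow\ \mathcal H(cR,\,c\eta^{1/2}R,\,s+c\eta),\tag{5.1}$$

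where $R:=2^j$ and $\eta:=\eta_j$.

Let $\theta$ run through a $1/R$-net of $\Theta$ with $O(R^{d-1})$ points. Choose $r$ with $|re_\theta|=3R/2$, and use the coordinates

$$z=re_\theta+bR\big(Z_1e_\theta+\eta^{1/2}(0,Z')\big).$$

Here $b=b(d)$ is so small that $bR\le r/8$ and the real points with $|Z_i|\le4$ lie in the positive orthant, in the shell $R\le|x|<2R$.

Divide $\{Z\in[-1,1]^d\}$ into equal cubes of side $\delta$, with $1/\delta$ comparable to $C_3S\eta R$. The constant $C_3=C_3(d,\chi)$ is fixed below. For small $\tau$, each cube corresponds to a region with all widths large, containing at least $c(C_3S)^{-d}\eta^{-(d+1)/2}\ge1/\pi_j$ lattice points. So the cubes meet $\Lambda$ independently, each with probability at least $1-1/e$. Since $\eta R\ge R^{1/2}$ for large $j$, Hoeffding's inequality and the Borel–Cantelli lemma show that, almost surely, at least half of the cubes meet $\Lambda$ for all large $j$ and all $\theta$ in the net.

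Let $\psi_\theta$ be the linear function tangent to $\psi$ along the ray through $e_\theta$, and put $G:=Fe^{s\psi_\theta}$. On $\{|Z_i|<4\}$ we have

$$|\zeta|\le CR,\qquad|y|\le C\eta^{1/2}R,\qquad|(\psi-\psi_\theta)(\operatorname{Re}z)|\le C\eta R.$$

So the hypothesis of (5.1) gives $\log|G|\le CS\eta R$ there.

Suppose $\log|G|\ge-\eta R$ somewhere in $\{|Z_i|\le1\}$. By Lemma 5.1, the zeros of $G$ would then meet at most $CS\eta R\,\delta^{1-d}$ cubes. For large $C_3$ this is fewer than half of them, a contradiction. So $\log|G|<-\eta R$ on $\{|Z_i|\le1\}$.

Now let $\theta'\in\Theta$ be within $1/R$ of $\theta$, and let $|y|\le b\eta^{1/2}R/2$. The function

$$u(\zeta e_{\theta'}+i(0,y))+s\chi(\theta')\operatorname{Re}\zeta$$

is at most $0$ in the half-disc of radius $2r$, and at most $-\eta R/2$ for $|\zeta-r|\le bR$. By (2.1), it is at most $-c\eta\operatorname{Re}\zeta$ for $|\zeta|\le r/2$. For directions outside $\Theta$ there is nothing to prove. This establishes (5.1).

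Retain only the $j$ for which $\eta_j2^j\ge\eta_i2^i$ for all remaining $i<j$. Every other $j$ has $\eta_j\le2^{i-j}\eta_i$ for some retained $i<j$, so the retained series still diverges. It also diverges on some residue class modulo any given $n$. Along that class, $2^j$ and $\eta_j^{1/2}2^j$ grow by a factor at least $2^{n/2}$ at each step. For large $n$, the conclusion of (5.1) at one index therefore supplies its hypothesis at the preceding index.

Starting with $s=0$ at a sufficiently large index and descending, we obtain $\mathcal H(R,Y,S)$ for arbitrarily large $R$ and $Y$. Thus $u\le-S\psi(\operatorname{Re}z)$ on $\mathbb C_+^d$ for every $S$. So $F$ vanishes on an open set, and $F\equiv0$. □

**Theorem 5.3.** *Almost surely, for every compact $A\subset(0,\infty)^d$ of positive measure, $M(\Lambda)$ is dense in $C[A]$ if and only if $\sum\pi_j^{2/(d+1)}=\infty$.*

*Proof.* The divergent case follows from Theorem 5.2. In the convergent case, dilate so that $A\subset(0,1)^d$, and let $\varrho\in A$ be a point of density. Choose a compact set $A'\subset A\cap[\varrho,1]$ of positive measure with $\varrho\notin A'$. Theorem 4.1 gives $|p(\varrho)|\le c\|p\|_{A'}$ for $p\in M(\Lambda)$. So a continuous function equal to $1$ at $\varrho$ and to $0$ on $A'$ cannot be approximated. □

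The argument of Borwein and Erdélyi [5] for Newman's problem on products now carries over to several variables.

**Corollary 5.4.** *Suppose $\sum\pi_j^{2/(d+1)}<\infty$. Almost surely, for every $k\in\mathbb N$ and every compact $A\subset(0,\infty)^d$ of positive measure, the products $p_1\cdots p_k$ with $p_i\in M(\Lambda)$ are not dense in $C[A]$.*

*Proof.* Take $\varrho$ and $A'$ as above, and let $c$ be the constant of Theorem 4.1 for $s=m(A')/k$. If $p_i(\varrho)\ne0$, the set of $x\in A'$ with $2c|p_i(x)|\le|p_i(\varrho)|$ has measure less than $s$. These $k$ sets cannot cover $A'$. Hence $|(p_1\cdots p_k)(\varrho)|\le(2c)^k\|p_1\cdots p_k\|_{A'}$, and we conclude as before. □
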